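\documentclass[preprint,12pt]{elsarticle}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Or}{\operatorname{O}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}
\title{A short proof of the extendability of isotropic quadratic spaces over an equicharacteristic regular local ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that, for an equicharacteristic regular local ring $A$ with $2\in A^*$, a quadratic $A[T]$-space $Q$ is extended from $A$ as soon as $Q/TQ$ splits off a hyperbolic plane. This contains the theorem of A. A. Ambily and R. A. Rao, in which the Witt index is assumed to be at least $\dim A$. The main step is to adjoin indeterminates to $A$ so that $Q/TQ$ becomes defined over a subfield. After that, H. Lindel's argument for projective modules applies.
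\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $A$ be a regular local ring of dimension $d$ with $2\in A^*$, and let $Q$ be a quadratic space over $A[T]$. It follows from the work of A. A. Suslin and V. I. Kopeiko \cite{SK} that $Q$ is extended from $A$ if the Witt index of $Q/TQ$ exceeds $d$. R. A. Rao \cite{Rao} showed that Witt index $\geq d$ suffices for the local rings of smooth varieties over an infinite field. In \cite{AR}, A. A. Ambily and R. A. Rao obtained this bound for every equicharacteristic $A$. Their proof combines the results of \cite{Rao} with M. Karoubi's theorem, a chain of completions, and a commutator calculus for A. Roy's elementary orthogonal group.

It is now known that Witt index $\geq 1$ is enough. This follows from the Bass--Quillen theorem for torsors under isotropic reductive groups, which A. Stavrova \cite[Corollary~5.5]{Sta} deduced from I. Panin's work on the Grothendieck--Serre conjecture. K. \v{C}esnavi\v{c}ius gave another proof in \cite[Theorem~1.5]{Ces}, and F. Liu \cite{Liu} has since treated unramified rings of mixed characteristic. These proofs rest on fibring a smooth variety into curves, passing to covers on which two group schemes agree, and making further adjustments when the residue field is finite.

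In this article we prove the result for Witt index $\geq 1$ without any of these constructions.

Here is the idea. For projective modules, H. Lindel \cite{Lin} descends from $A$ to a local ring of an affine space. For quadratic spaces the obstacle is that the form $Q/TQ\simeq\langle a_1,\ldots,a_r\rangle\perp h$ need not descend. We therefore enlarge $A$ to the local ring $A(t_1,\ldots,t_r)$, which has the same dimension. There $a_i$ may be replaced by $a_it_i^2$. These elements have algebraically independent residues, so they lie in a \emph{subfield}, and the obstacle disappears. To come back from $A(t)$ to $A$, we note that, by induction on the dimension, extendability can fail only at finitely many points of the closed fibre of $\spec A[t]$. A monic polynomial vanishes at these points, and the monic inversion principle finishes the proof.

This reduction (Lemma~\ref{nagata} and Step~1 of Theorem~\ref{main}) is our contribution; we have not found it in the literature. The other ingredients are known. In \S2 we quote four standard results: G. Harder's theorem over a field, D. Popescu's theorem (which \cite{AR,Sta,Ces} also use), patching, and the local structure of \'etale maps. Apart from these and textbook facts, everything is proved here, including Lindel's lemma in \S2 and the Local-Global and monic inversion principles in \S3. The main theorem is in \S4.

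\section{Preliminaries}

All rings are commutative and Noetherian, and contain $\frac12$. An \emph{$R$-space} is a finitely generated projective $R$-module $V$ with a quadratic form $q$ whose bilinear form $B_q(x,y)=q(x+y)-q(x)-q(y)$ is non-singular. Its orthogonal group is $\Or(V)$. A vector $v$ with $q(v)\in R^*$ defines the \emph{reflection}
\[
\tau_v(z)=z-q(v)^{-1}B_q(z,v)\,v .
\]
The hyperbolic plane $h$ is $R^2$ with $q(a,b)=ab$. We call $V$ \emph{isotropic} if $V\simeq W\perp h$ for some $W$. Over a local ring this means that $V$ has Witt index $\geq1$, and $W$ then has a diagonal form $\langle a_1,\ldots,a_r\rangle$ with $a_i\in R^*$.

For an $R[T]$-space $Q$, we write $Q(x)$ for its base change along $T\mapsto x$, so that $Q(0)=Q/TQ$. We say that $Q$ is \emph{extended} if $Q\simeq Q(0)\otimes R[T]$. For an $R$-algebra $S$, we say that $Q$ is \emph{extended over $S$} if the $S[T]$-space $Q\otimes S[T]$ is extended. This property passes from $S$ to any $S$-algebra. If it holds for $R_\p$, then by clearing denominators it holds for $R_s$ for some $s\notin\p$.

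We use the following four results.

\begin{theorem}[{Harder; \cite[Chapter~VII, Theorem~3.13]{Lam}}]\label{harder}
If $K$ is a field, then every $K[T]$-space is extended.
\end{theorem}

\begin{theorem}[{Popescu \cite{Pop}; \cite[Tag~07GC]{SP}}]\label{popescu}
A regular local ring containing a perfect field $k$ is a filtered direct limit of smooth $k$-algebras, and hence of regular local rings essentially of finite type over $k$.
\end{theorem}

\begin{theorem}[{Patching; \cite[Tag~05ES]{SP}, cf.\ \cite{Oja}}]\label{patch}
Let $R\to S$ be flat, and let $c\in R$ be such that $R/cR\to S/cS$ is bijective. Then base change is an equivalence from the category of $R$-spaces to that of triples consisting of an $R_c$-space, an $S$-space, and an isometry between them over $S_c$.
\end{theorem}

In \cite{SP} this is stated for modules. The equivalence respects tensor products, so forms patch as well. Finite projectivity and non-singularity can be checked over the faithfully flat $R$-algebra $R_c\times S$.

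\begin{theorem}[{\cite[Tags~00U6 and 00UE]{SP}}]\label{etale}
Let $C\to A$ be a local homomorphism of local rings which is flat, unramified and essentially of finite type. Then $A\simeq (C[Y]/(F))_{\mathfrak n}$ for a polynomial $F$ and a prime $\mathfrak n$ not containing the derivative $F'$.
\end{theorem}

The last two results enter through the following lemmas.

\begin{lemma}\label{descent}
Let $R\to S$ and $c$ be as in Theorem~\ref{patch}, and let $V$ be an $R$-space. Let $Q$ be an $S[T]$-space which is extended over $S_c$ and has $Q(0)\simeq V\otimes S$. Then there is an $R[T]$-space $P$ with
\[
P\otimes S[T]\simeq Q,\qquad P_c\simeq V\otimes R_c[T],\qquad P(0)\simeq V .
\]
\end{lemma}

\begin{proof}
Identify $Q(0)$ with $V\otimes S$ and choose an isometry $\sigma:V\otimes S_c[T]\to Q_c$. Replacing $\sigma$ by $\sigma\circ\sigma(0)^{-1}$, we have $\sigma(0)=\mathrm{Id}$. By Theorem~\ref{patch} for $R[T]\to S[T]$, the triple $(V\otimes R_c[T],Q,\sigma)$ comes from a space $P$. At $T=0$ it becomes the triple attached to $V$, so $P(0)\simeq V$.
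\end{proof}

\begin{lemma}[Lindel \cite{Lin}]\label{lindel}
Let $(A,\m)$ be a regular local ring of dimension $d\geq1$, essentially of finite type over a field $L$, with $A/\m$ finite and separable over $L$. Put $D=L[X_2,\ldots,X_d]_{(X_2,\ldots,X_d)}$. Then there are a $d$-dimensional local ring $C$ of $D[X]$, a flat local $L$-homomorphism $C\to A$, and non-zero non-units $p,c$ of $C$, with $p\in L[X]$ monic, such that
\[
D[X]/(p)= C/pC\qquad\text{and}\qquad C/cC= A/cA .
\]
\end{lemma}

\begin{proof}
Let $x\in A$ lift a primitive element of $A/\m$ over $L$, with minimal polynomial $p$. Then $p(x)\in\m$ and $p'(x)\in A^*$. If $p(x)\in\m^2$, add an element of $\m\setminus\m^2$ to $x$. We can then complete $p(x)$ to a regular system of parameters $p(x),x_2,\ldots,x_d$.

Let $C$ be the localization of $D[X]$ at $(p,X_2,\ldots,X_d)$. The ring $D[X]/(p)$ is finite over $D$ and its closed fibre is a field. So it is local, and equals $C/pC$. The local homomorphism $C\to A$ given by $X\mapsto x$, $X_i\mapsto x_i$ is bijective on residue fields and matches regular systems of parameters. It is thus an isomorphism on completions, and so is flat and unramified.

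Write $A=(C[Y]/(F))_{\mathfrak n}$ by Theorem~\ref{etale}. As the residue fields agree, we may translate $Y$ so that $Y\in\mathfrak n$. Then $F=c+YG(Y)$, where $c$ is a non-unit of $C$ and $G\equiv F'\not\equiv0$ modulo $\mathfrak n$. Hence $A/cA=C/cC$. If $c=0$, then $A=C$ and we take $c=p$ instead.
\end{proof}

\section{Local-Global Principle and Monic Inversion}

The two principles of this section are quadratic versions of theorems of D. Quillen \cite{Qui} and G. Horrocks \cite{Hor}. See \cite[Chapter~VII]{Knu} for the classical work on such versions, and \cite[Theorem~1.3]{PSV} and \cite[\S2]{Ces} for isotropic reductive groups. The first proof is Quillen's.

\begin{theorem}[\textbf{Local-Global Principle}]\label{lg}
Let $R$ be a domain. An $R[T]$-space $Q$ which is extended over $R_\m$ for every maximal ideal $\m$ is extended.
\end{theorem}

\begin{proof}
Let $J$ be the set of $c\in R$ such that $Q(Y+cT)\simeq Q(Y)$ over $R[Y,T]$. The substitutions $T\mapsto aT$ and $Y\mapsto Y+c'T$ show that $J$ is an ideal. It suffices to prove that $1\in J$, since we may then put $Y=0$.

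Given $\m$, choose $s\notin\m$ and an isometry $\sigma(T):Q(0)\otimes R_s[T]\to Q_s$. The isometry
\[
\theta=\sigma(Y+T)\,\sigma(Y)^{-1}:Q(Y)_s\longrightarrow Q(Y+T)_s
\]
is the identity at $T=0$. Write $Q$ as the image of an idempotent matrix $e(T)$ over $R[T]$. The matrices of $\theta\circ e(Y)$ and $\theta^{-1}\circ e(Y+T)$ are congruent to $e(Y)$ modulo $T$. So, for large $N$, the substitution $T\mapsto s^NT$ clears their denominators. Since $R\subset R_s$, they then define inverse isometries between $Q(Y)$ and $Q(Y+s^NT)$. Thus $s^N\in J$, and $J$ lies in no maximal ideal.
\end{proof}

The hyperbolic plane is needed only for the next lemma.

\begin{lemma}\label{lift}
Let $S\to K$ be a homomorphism to a field such that $S^*\to K^*$ is onto, and let $V=W\perp h$ be an $S$-space. Then $\Or(V)\to\Or(V\otimes K)$ is onto.
\end{lemma}

\begin{proof}
The group $\Or(V\otimes K)$ is generated by reflections. So it suffices to lift $\tau_v$, where $v=(w,a,b)\in V\otimes K$ and $q(v)=q(w)+ab\neq0$.

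If $a\neq0$, lift $w$ to $\tilde w\in W$, and lift $a$ and $q(v)$ to units $\tilde a$ and $u$. The vector
\[
\tilde v=\bigl(\tilde w,\ \tilde a,\ \tilde a^{-1}(u-q(\tilde w))\bigr)
\]
lifts $v$ and has $q(\tilde v)=u$, so $\tau_{\tilde v}$ lifts $\tau_v$. The case $b\neq0$ is symmetric. If $a=b=0$, put $v'=(w,1,0)$ and $v''=\tau_{v'}(v)=(-w,-2,0)$. Then $\tau_v=\tau_{v'}\tau_{v''}\tau_{v'}$, and each factor lifts by the first case.
\end{proof}

In the local case of the next theorem we follow the known method, described in \cite[\S2]{Ces}, of modifying a bundle on the projective line until its closed fibre is trivial. The passage to the general case is from \cite{Qui}.

\begin{theorem}[\textbf{Monic Inversion}]\label{monic}
Let $R$ be a domain, $V$ an isotropic $R$-space and $E$ an $R[X]$-space. If $E_f\simeq V\otimes R[X]_f$ for a monic $f\in R[X]$, then $E\simeq V\otimes R[X]$.
\end{theorem}

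\begin{proof}
Since $f$ is monic, its zero set $Z$ is closed in $\mathbb P^1_R$. An isometry $\varphi:E_f\to V\otimes R[X]_f$ therefore glues $E$ to the constant space $V$ on $\mathbb P^1_R\setminus Z$. The result is a quadratic bundle $\mathcal E_\varphi$ on $\mathbb P^1_R$ whose restriction to $X=\infty$ is $V$.

\medskip
\noindent\textbf{Case 1:} $R$ is local. Let $\kappa$ be its residue field, and denote reduction to $\kappa$ by a bar. By Theorem~\ref{harder}, $\bar E$ is extended. The $\kappa$-spaces $\bar E(0)$ and $\bar V$ are thus isometric over $\kappa(X)$, and hence over $\kappa$, because anisotropic forms stay anisotropic over $\kappa(X)$. So there is an isometry $\psi:\bar E\to\bar V\otimes\kappa[X]$.

Let $S$ be the localization of $R[X]$ at all monic polynomials. Then $S^*\to\kappa(X)^*$ is onto, so by Lemma~\ref{lift} the element $\psi\bar\varphi^{-1}$ lifts to some $\gamma\in\Or(V\otimes S)$. Replace $f$ by a monic multiple such that $\gamma\in\Or(V\otimes R[X]_f)$, and replace $\varphi$ by $\gamma\varphi$. Now $\bar\varphi$ is the restriction of $\psi$, so $\mathcal E_\varphi$ is a trivial vector bundle on the closed fibre $\mathbb P^1_\kappa$.

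As $H^1(\mathbb P^1_\kappa,\mathcal O)=0$, a basis of this trivial bundle lifts to global sections of $\mathcal E_\varphi$ \cite[Chapter~III, Theorem~12.11]{Har}. The closed set where these sections fail to be a basis misses the closed fibre, so it is empty by properness. Their Gram matrix has entries in $H^0(\mathbb P^1_R,\mathcal O)=R$. Thus $\mathcal E_\varphi$ is the pull-back of an $R$-space, and restriction to $X=\infty$ shows that this space is $V$.

\medskip
\noindent\textbf{Case 2:} $R$ is any domain. Let $E'$ be the restriction of $\mathcal E_\varphi$ to $\spec R[X^{-1}]$, and let $\m$ be a maximal ideal of $R$. By Case~1, $E$ becomes isometric to $V$ over $R_\m[X]$. Hence $E'$ becomes isometric to $V$ over $R_\m[X,X^{-1}]$, and so over $R_\m[X^{-1}]$, by Case~1 in the variable $X^{-1}$. By Theorem~\ref{lg}, both $E$ and $E'$ are extended from $R$. Finally,
\[
E|_{X=0}\simeq E|_{X=1}\simeq E'|_{X=1}\simeq E'|_{X=\infty}\simeq V. \qedhere
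\]
\end{proof}

\section{Extendability of Isotropic Quadratic Spaces}

For a local ring $(A,\m)$ with residue field $\kappa$, put $A(t)=A[t]_{\m[t]}$. This local ring has residue field $\kappa(t)$ and the same dimension as $A$, and it is regular if $A$ is. The following lemma allows us to pass from $A$ to $A(t)$, even when $\kappa$ is finite.

\begin{lemma}\label{nagata}
Let $(A,\m)$ be a local domain, and let $Q$ be an $A[T]$-space with $Q(0)$ isotropic. If $Q$ is extended over $A(t)$, and over $A_\p$ for every prime $\p\neq\m$, then $Q$ is extended.
\end{lemma}

\begin{proof}
Choose $g\in A[t]\setminus\m[t]$ such that $Q$ is extended over $A[t]_g$. Choose a monic $f\in A[t]$ which, modulo $\m$, is a scalar multiple of $g$.

Let $\mathfrak P$ be a prime of $A[t]$ not containing $f$, and put $\p=\mathfrak P\cap A$. Then $Q$ is extended over $A[t]_{\mathfrak P}$. Indeed, if $\p\neq\m$, this holds because $A[t]_{\mathfrak P}$ is an $A_\p$-algebra. If $\p=\m$, it holds because $g\notin\mathfrak P$. Theorem~\ref{lg}, applied to $A[t]_f$, now gives
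\[
Q\otimes A[T][t]_f\simeq Q(0)\otimes A[T][t]_f .
\]
By Theorem~\ref{monic}, with base ring $A[T]$ and variable $t$, we get $Q\otimes A[T][t]\simeq Q(0)\otimes A[T][t]$. Put $t=0$.
\end{proof}

\begin{theorem}\label{main}
Let $A$ be an equicharacteristic regular local ring with $2\in A^*$. Then every quadratic $A[T]$-space $Q$ with $Q/TQ$ isotropic is extended from $A$.
\end{theorem}

\begin{proof}
Let $k$ be the prime field of $A$. The space $Q$ and an isometry $Q(0)\simeq W\perp h$ are described by finitely many elements and equations. By Theorem~\ref{popescu}, we may therefore assume that $A$ is essentially of finite type over $k$.

For such rings we use induction on $d=\dim A$. The case $d=0$ is Theorem~\ref{harder}. Let $d\geq1$. The induction hypothesis and Theorem~\ref{lg} give the following.

\begin{itemize}
\item[$(*)$] Let $R$ be a regular local ring of dimension $d$, essentially of finite type over $k$, and let $P$ be an $R[T]$-space with $P(0)$ isotropic. Then $P$ is extended over $R_\p$ for each non-maximal prime $\p$, and hence over $R_c$ for each non-zero non-unit $c$.
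\end{itemize}

\noindent\textbf{Step 1:} \emph{We arrange that $Q(0)$ is defined over a subfield.} Write
\[
Q(0)\simeq\langle a_1,\ldots,a_r\rangle\perp h,\qquad A'=A(t_1)(t_2)\cdots(t_r),\qquad u_i=a_it_i^2 .
\]
Statement $(*)$ applies to each of the rings $A(t_1)\cdots(t_i)$, $0\leq i\leq r$. By Lemma~\ref{nagata}, used $r$ times, it is enough to show that $Q'=Q\otimes A'[T]$ is extended.

The residue field $\kappa$ of $A$ is finitely generated over the perfect field $k$. Let $y_1,\ldots,y_e\in A$ lift a separating transcendence basis of $\kappa/k$. The residue field $\kappa'=\kappa(t_1,\ldots,t_r)$ of $A'$ has transcendence degree $e+r$ over $k$. It is finite and separable over the subfield generated by the residues $\bar y_j$ and $\bar u_i$, because $t_i^2=\bar u_i/\bar a_i$ and $2\neq0$. These $e+r$ residues are therefore algebraically independent over $k$. Consequently $A'$ contains the field
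\[
L=k(y_1,\ldots,y_e,u_1,\ldots,u_r),
\]
and $\kappa'/L$ is finite and separable. Since the $t_i$ are units of $A'$, we have $Q'(0)\simeq V\otimes_LA'$ for the isotropic $L$-space $V=\langle u_1,\ldots,u_r\rangle\perp h$.

\medskip
\noindent\textbf{Step 2:} \emph{We descend to a polynomial ring.} Lemma~\ref{lindel}, applied to $A'$ and $L$, gives elements $p$ and $c$ and flat $L$-homomorphisms
\[
D[X]\longrightarrow C\longrightarrow A'.
\]
By $(*)$, the space $Q'$ is extended over $A'_c$. By Lemma~\ref{descent}, it comes from a $C[T]$-space $Q_1$ with $Q_1(0)\simeq V\otimes C$. By $(*)$ again, $Q_1$ is extended over $C_p$. So, by Lemma~\ref{descent}, it comes from a $D[X][T]$-space $Q_2$ with
\[
(Q_2)_p\simeq V\otimes D[T][X]_p .
\]
As $p$ is monic in $X$, Theorem~\ref{monic} with base ring $D[T]$ gives $Q_2\simeq V\otimes D[T][X]$. Hence $Q'\simeq V\otimes A'[T]$, as required.
\end{proof}

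\begin{corollary}[Ambily--Rao \cite{AR}]
Let $A$ be an equicharacteristic regular local ring of dimension $d$ with $2\in A^*$. If $Q$ is a quadratic $A[T]$-space and $Q/TQ$ has Witt index $\geq d$, then $Q$ is extended from $A$. In particular, every quadratic $A[T]$-space of the form $P\perp h^n$ with $n\geq d$ is extended from $A$.
\end{corollary}

\begin{proof}
For $d=0$ this is Theorem~\ref{harder}. For $d\geq1$ the space $Q/TQ$ is isotropic, and Theorem~\ref{main} applies.
\end{proof}

\end{document}
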